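\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\oL}{\overline{LT}}
\newcommand{\tL}{\widetilde{LT}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

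\title{Integrable modules for Lie tori without a multiloop realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the irreducible integrable modules with finite dimensional weight spaces for the universal central extension of $\fsl_N(\CC_q)$, where $N\ge2$ and $\CC_q$ is an irrational quantum torus in any number of variables. At level zero they are the trivial module, the natural module, its dual and the twisted adjoint modules. At non-zero level they come from highest weight modules for finitely many affine Lie algebras of infinite rank, and we determine the levels that occur. Together with the known multiloop case, this gives the classification for every centerless Lie torus.
\end{abstract}

\section*{Introduction}

Every extended affine Lie algebra (EALA) is built from a centerless Lie torus by adding a center and derivations \cite{N2}. Centerless Lie tori are of two kinds. Those which are finitely generated over their centroid are multiloop algebras \cite{ABFP}. Each of the others is $\fsl_N(\CC_q)$, where $N\ge2$ and the quantum torus $\CC_q$ is \emph{irrational}, that is, some $q_{ij}$ is not a root of unity \cite{N1,BGK,BGKN,Y}. For a centerless Lie torus $LT$ graded by $\Lambda=\ZZ^n$, let $\tL$ be its universal central extension with the degree derivations adjoined. The problem is to find the irreducible integrable $\tL$-modules with finite dimensional weight spaces.

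For the first kind the answer is known. After the affine case \cite{C,CP1} and the toroidal case \cite{E1}, Eswara Rao and Sharma \cite{ES} treated multiloop Lie tori at non-zero level and Pal \cite{P} treated them at level zero. Rational quantum tori were studied separately by Eswara Rao and Zhao \cite{EZ} and by Rani and Batra \cite{RB}. For the second kind, the modules of non-zero level in \emph{two} variables were classified and realized by Eswara Rao \cite{E2}, Chen and Tan \cite{CT}, and Chen, Li, Tan and Wang \cite{CLTW}; see also \cite{Mi}. To our knowledge no classification was available at level zero, or in more than two variables.

Here we solve the problem for all Lie tori of the second kind, and so remove the multiloop hypothesis from the theorems of \cite{ES} and \cite{P}. The level of a module is a homomorphism $c:\Lambda\to\ZZ$, and the answer is as follows.
\begin{itemize}
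\item If $c=0$, then up to a grade shift the modules are the trivial module, the columns and the rows over $\CC_q$, and a family of twisted adjoint modules indexed by the characters of $\Lambda$ (Theorem \ref{thmzero}).
\item If $c\ne0$, modules exist exactly when the subtorus supported on $\ker c$ is rational, say of rank $m^2$ over its center, and $m$ divides $c$. They are the irreducible summands of loop modules of integrable highest weight modules for finitely many copies of the infinite rank affine algebra $\mathfrak a_\infty$. We also decide when two of them agree up to a grade shift (Theorem \ref{thmmain}).
\end{itemize}
In particular, for generic $q$ and $n\ge3$ the center always acts trivially, in contrast with the multiloop case and with the case $n=2$.

The arguments of \cite{ES,P} use central operators to pass to a finite dimensional highest weight space. In our situation the centroid may be just $\CC$, and the non-trivial modules of level zero have highest weight spaces with no finite dimensional quotient. We start instead from Garland's identity, which says that a certain product of two exponential series is a polynomial. The main step (Proposition \ref{propsplit}) shows, by unique factorization, that each factor is a polynomial representation of the coordinate algebra after a twist by a trace. Symmetric tensor algebras were brought into this subject by Seligman. Manning, Neher and Salmasian \cite{MNS} used them for $\fsl_N(A)$ with $N\ge3$ and highest weights of totally disconnected support, and Lau and Mathieu \cite{LM} studied the corresponding condition for Jordan algebras. Our factorization covers all highest weights, the affine node and the case $N=2$. The maps to $\mathfrak a_\infty$ are of the type introduced by Kac and Radul \cite{KR}, and the final passage to graded modules follows \cite{ES}.

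Sections \ref{sec1} and \ref{sec2} fix the notation. In section \ref{sec3} we show that every module under study has a highest weight space, and in section \ref{sec4} we prove the factorization on a non-graded quotient of that space. Level zero is settled in section \ref{sec5}. For non-zero level, section \ref{sec6} identifies the non-graded quotient and section \ref{sec7} restores the grading.

\section{Notation and preliminaries}\label{sec1}

The ground field is $\CC$, and $0\in\NN$. Associative algebras, their subalgebras and their homomorphisms are unital.

\subsection{Quantum tori}
Let $\Lambda=\ZZ^n$ and let $q=(q_{ij})$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. The algebra $A=\CC_q$ is generated by $t_1^{\pm1},\dots,t_n^{\pm1}$ with $t_it_j=q_{ij}t_jt_i$. The monomials $t^a$, $a\in\Lambda$, form a basis, and
$$t^at^b=f(a,b)\,t^bt^a,\qquad f(a,b)=\prod_{i,j}q_{ij}^{a_ib_j}.$$
For a subgroup $\Gamma\subseteq\Lambda$, let $A_\Gamma$ be the span of the $t^a$ with $a\in\Gamma$. It is again a quantum torus, and so it is Noetherian. Put $R(\Gamma)=\{r\in\Gamma\mid f(r,\Gamma)=1\}$. The monomials with exponent in $R(\Gamma)$ span the center of $A_\Gamma$, and the others span $[A_\Gamma,A_\Gamma]$. We write $R=R(\Lambda)$, and $\pi$ for the projection of $A$ onto its center along $[A,A]$.

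We call $\Gamma$ \emph{rational} if $f(\Gamma,\Gamma)$ consists of roots of unity. Then $[\Gamma:R(\Gamma)]=m^2$ for a positive integer $m$. For each character $y$ of the center, $A_\Gamma/(\ker y)A_\Gamma$ is a matrix algebra of size $m$, whose irreducible module we denote by $P_y$. The $P_y$ are all the finite dimensional irreducible $A_\Gamma$-modules. By the Chinese remainder theorem, $A_\Gamma$ maps onto $\bigoplus\End P_y$ and $[A_\Gamma,A_\Gamma]$ maps onto $\bigoplus\fsl(P_y)$, for any finite set of characters.

\emph{Throughout the paper $\Lambda$ is not rational.} Note that $[A,A]$ generates $A$, since for $r\in R$ and $b\notin R$ the monomial $t^r$ is a multiple of $t^{r-b}t^b$.

\subsection{Symmetric tensors}
For an algebra $B$, let $\TS^k(B)$ be the algebra of symmetric tensors in $B^{\otimes k}$, and put
$$\sym_k(u)=\sum 1\otimes\dots\otimes u\otimes\dots\otimes1 .$$
Then $\TS^k(B)$ is spanned by the tensors $g^{\otimes k}$ and generated by $\sym_k(B)$ \cite[Lemma 1.2]{MNS}. Let $S$ be another algebra. The maps $p:B\to S$ which are homogeneous polynomials of degree $k$ on each finite dimensional subspace correspond to the linear maps $\varphi:\TS^k(B)\to S$, by $p(g)=\varphi(g^{\otimes k})$. The map $\varphi$ is an algebra homomorphism exactly when $p$ is multiplicative and $p(1)=1$ (compare \cite{Ro}). The differential of $p$ at $1$ is $\varphi\circ\sym_k$.

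\begin{defn}
A Lie homomorphism $\rho:B\to S$ is \emph{polynomial of degree $k$} if $\rho=\varphi\circ\sym_k$ for an algebra homomorphism $\varphi:\TS^k(B)\to S$. It is \emph{copolynomial of degree $k$} if $-\rho:B^{\rm op}\to S$ is polynomial of degree $k$. A \emph{trace} on $B$ is a linear form vanishing on $[B,B]$.
\end{defn}

Degree $0$ means $\rho=0$. In the polynomial case the associated map $p$ has Taylor series $\exp\rho(\log g)$ at $g=1$. In the copolynomial case it reverses products and has Taylor series $\exp(-\rho(\log g))$.

\subsection{}
The next two lemmas are standard in ring theory; see \cite{Mo} for the first and \cite{Ma} for the method of the second. We include the proofs.

\begin{lem}\label{lemlift}
Let a finite group $G$ act on a Noetherian algebra $T$. Every finite dimensional $T^G$-module $W$ embeds in a finite dimensional $T$-module.
\end{lem}
\begin{proof}
Let $\Sigma=T\rtimes G$ and let $e=|G|^{-1}\sum_{g\in G}g$. As $\Sigma$ is Noetherian, $\Sigma e\Sigma=\sum_ju_je\Sigma$ with finitely many $u_j$. Thus $\Sigma e=\sum_ju_je\Sigma e$, which says that $T$ is a finitely generated right $T^G$-module. So $T\otimes_{T^G}W$ is finite dimensional. It contains $W$, because averaging makes $T^G$ a bimodule direct summand of $T$.
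\end{proof}

\begin{lem}\label{lemtensor}
Let $S\subseteq\End W$ act irreducibly on a space $W$ of at most countable dimension. If $S$ is generated by commuting subalgebras $S'$ and $S''$, then the multiplication map $S'\otimes S''\to S$ is injective.
\end{lem}
\begin{proof}
By Dixmier's form of Schur's lemma, $\End_SW=\CC$, so $S$ is dense in $\End W$. Suppose that $\sum_{j=1}^lu_j\otimes v_j$ is a non-zero tensor of least rank $l$ in the kernel. For $x\in S'$ the tensor $\sum_{j\ge2}(u_1xu_j-u_jxu_1)\otimes v_j$ is also in the kernel, so it is zero. Hence $u_1xu_j=u_jxu_1$ for $x\in S'$, then for $x\in S$, and by density for all $x\in\End W$. Taking $x$ of rank one gives $u_j\in\CC u_1$, so $l=1$. But then $u_1Sv_1=0$, contrary to density.
\end{proof}

\section{The universal central extension}\label{sec2}

Fix $N\ge2$ and let $LT=\fsl_N(A)$ be the Lie algebra of $N\times N$ matrices over $A$ with trace in $[A,A]$. Let $\KK$ be spanned by symbols $t^rK_a$, where $r\in R$ and $a\in\Lambda$, which are additive in $a$ and subject to $t^rK_r=0$. Define a bilinear map $A\times A\to\KK$ by $\langle t^a,w\rangle=\pi(t^aw)K_a$. It is skew-symmetric and satisfies $\langle u,vw\rangle=\langle uv,w\rangle+\langle wu,v\rangle$. By induction, $\langle u^j,u^l\rangle=l\langle u^{j+l-1},u\rangle$ for $l\ge1$. Since $\langle1,\cdot\rangle=0$, it follows that
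\begin{equation}\label{eqpowers}
\langle u^j,u^l\rangle=0\qquad(u\in A,\ j,l\in\NN).
\end{equation}
Let $\oL=LT\oplus\KK$, where $\KK$ is central and, for complex matrices $X$ and $X'$,
$$[Xu,X'w]=XX'uw-X'Xwu+\tr(XX')\langle u,w\rangle .$$
This is the universal central extension of $LT$ \cite{BGK,N2}; only the explicit formula will be used. It is $\Lambda$-graded, with $t^rK_a$ of degree $r$. Let $D=\Hom(\Lambda,\CC)$ act by degree derivations, and put $\tL=\oL\oplus D$. When $R=0$, this is the EALA of \cite{BGK}.

\subsection{}
Let $\hh$ be the diagonal Cartan subalgebra of $\fsl_N(\CC)$, and let $\widetilde\hh=\hh\oplus\sum_a\CC K_a\oplus D$.

\begin{defn}
An $\tL$-module is \emph{integrable} if it is a direct sum of finite dimensional $\widetilde\hh$-weight spaces and every $E_{ij}t^a$ with $i\ne j$ acts locally nilpotently. It has \emph{level} $c$ if each $K_a$ acts by the scalar $c(a)$.
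\end{defn}

Let $\alpha$ be the root of $E_{ij}$. The elements $E_{ij}t^a$ and $E_{ji}(t^a)^{-1}$ generate a copy of $\fsl_2$ with coroot $\alpha^\vee+K_a$. So an irreducible integrable module has a level $c\in\Hom(\Lambda,\ZZ)$. In a module of level $c$ we write weights as pairs $(\mu,\gamma)$, with $\mu\in\hh^*$ and $\gamma\in D^*=\Lambda\otimes\CC$. If $(\mu,\gamma)$ is a weight and $k=\mu(\alpha^\vee)+c(a)$, then $\fsl_2$ theory gives the following.
\begin{enumerate}
\item[(W1)] The reflection $(\mu-k\alpha,\gamma-ka)$ of $(\mu,\gamma)$ in $(\alpha,a)$ is a weight of the same multiplicity.
\item[(W2)] If $k>0$, then $(\mu-\alpha,\gamma-a)$ is a weight.
\end{enumerate}
We write $V^\gamma$ for the $\gamma$-eigenspace of $D$ in $V$. The \emph{grade shift} $V[\gamma]$ is obtained by adding $\gamma$ to the action of $D$.

\section{Highest weight modules}\label{sec3}

Fix $c\in\Hom(\Lambda,\ZZ)$. If $c=0$, put $d=0$. Otherwise write $c=\ell d$ with $\ell>0$ and $d:\Lambda\to\ZZ$ onto, choose $\epsilon\in\Lambda$ with $d(\epsilon)=1$, and put
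$$t=t^\epsilon,\qquad\theta(u)=t^{-1}ut .$$
In both cases $d\in D$, and we set $\Lambda_0=\ker d$ and $A_0=A_{\Lambda_0}$.

Let $\LL^+$ be the span of the elements of $\oL$ of weight $(\alpha,a)$ with $d(a)>0$, or with $d(a)=0$ and $\alpha>0$. Define $\LL^-$ by the opposite inequalities, and $\LL^0$ by $d(a)=0$, $\alpha=0$. The \emph{top} of a module $V$ is $V^+=\{v\in V\mid\LL^+v=0\}$.

\begin{prop}\label{proptop}
Let $V$ be an irreducible integrable module of level $c$. Then $V^+$ is a non-zero irreducible $(\LL^0\oplus D)$-module, and it determines $V$ up to isomorphism.
\end{prop}
\begin{proof}
Let $\Omega$ consist of $0$ and the fundamental weights of $\fsl_N(\CC)$. Each $V^\gamma$ is a direct sum of finite dimensional irreducible $\fsl_N(\CC)$-modules, and each of these has a weight in $\Omega$. So $V^\gamma$ is finite dimensional. The $D$-weights of $V$ lie in one coset of $\Lambda$.

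Suppose $c\ne0$. We claim that the eigenvalues of $d$ are bounded above. Let $(\nu,\gamma)$ be a weight with $\nu\in\Omega$, and choose a root $\alpha$ with $\nu(\alpha^\vee)\in\{0,-1\}$. If $d(b)>0$, then (W2) for $(-\alpha,b)$ followed by (W2) for $(\alpha,0)$ shows that $(\nu,\gamma-b)$ is a weight. If the claim fails, some $\nu\in\Omega$ occurs with arbitrarily large eigenvalues of $d$. Then $(\nu,\gamma+b)$ is a weight for every $b\in\Lambda$. Put $k_j=\nu(\alpha^\vee)+j\ell$ and reflect $(\nu,\gamma+jk_j\epsilon)$ in $(\alpha,j\epsilon)$. We find that $(\nu-k_j\alpha,\gamma)$ is a weight for every $j$, contrary to $\dim V^\gamma<\infty$.

Now let $V'$ be the highest eigenspace of $d$, so that $V'=V$ if $c=0$. Its $D$-weights lie in a coset $\gamma+\Lambda_0$. If $(\mu,\gamma+a)$ is one of its weights and $\mu\ne0$, choose $\alpha$ with $\mu(\alpha^\vee)>0$. By (W2), $\mu-\alpha$ is a weight of $V^\gamma$. So $V'$ has only finitely many $\hh$-weights, and a vector of maximal $\hh$-weight is killed by $\LL^+$.

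By the PBW theorem, each non-zero weight vector of $V^+$ generates under $\LL^0\oplus D$ the highest $(\hh+\CC d)$-weight space of $V$. So $V^+$ is that space and is irreducible, and $V$ is the unique irreducible quotient of the module induced from $V^+$.
\end{proof}

From now on $V$ is an irreducible integrable module of level $c$, and $M=V^+$.

\subsection{}
Let $J=\{1,\dots,N-1\}$ if $c=0$, and $J=\{1,\dots,N\}$ if $c\ne0$. For $u\in A_0$ put
\begin{align*}
H_i(u)&=E_{ii}u-\tfrac1N I\pi(u)&&(1\le i\le N),\\
x_i^+(u)&=E_{i,i+1}u,\qquad x_i^-(u)=E_{i+1,i}u&&(1\le i<N).
\end{align*}
If $c\ne0$, put also
$$H_{N+1}(u)=H_1(\theta u)-\pi(u)K_\epsilon,\qquad x_N^+(u)=E_{N1}ut,\qquad x_N^-(u)=E_{1N}t^{-1}u .$$
For $i\in J$ let $h_i(u)=H_i(u)-H_{i+1}(u)$. A direct computation gives
$$h_i(u)=[x_i^+(u),x_i^-(1)].$$
The coroot $h_i(1)$ acts on $M$ by some $k_i\in\NN$, and $x_i^-(1)^{k_i+1}M=0$. If $c\ne0$, then $\sum_ih_i(1)=K_\epsilon$, so $\sum_ik_i=\ell$.

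\begin{lem}\label{lemgarland}
For $i\in J$ and $u\in A_0$, the series $\exp\big(-\sum_{j\ge1}h_i(u^j)z^j/j\big)$ acts on $M$ as a polynomial in $z$ of degree at most $k_i$.
\end{lem}
\begin{proof}
We have $\langle ut,t^{-1}w\rangle=\langle u,w\rangle+\pi(uw)K_\epsilon$ for $u,w\in A_0$ when $c\neq0$. This and \eqref{eqpowers} show that the elements $x_i^\pm(u^j)$, $h_i(u^j)$, $j\in\NN$, satisfy the relations of the current algebra of $\fsl_2$. Garland's identity (\cite{Ga}, \cite[Lemma 1.3]{CP2}) says that, on a vector killed by all the $x_i^+(u^j)$, the coefficient of $z^l$ in our series acts as $(-1)^l\,x_i^+(u)^l\,x_i^-(1)^l/(l!)^2$. This is zero on $M$ for $l>k_i$.
\end{proof}

Let $\KK_0$ be the span of the $t^rK_a$ with $r\in R\cap\Lambda_0$ and $a\in\Lambda_0$.

\begin{lem}\label{lemcenter}
$\KK_0M=0$.
\end{lem}
\begin{proof}
Take $u=t^a$, $w=u^{-1}t^r$ and $k=k_1$. The brackets $[h_1(u^j),h_1(w)]$ are central, and for $j=1$ the bracket is $2t^rK_a$. The coefficient of $z^{k+1}$ in Lemma \ref{lemgarland} kills $M$. It is a non-zero multiple of $h_1(u)^{k+1}$ plus products of at most $k$ factors $h_1(u^j)$. Taking the commutator with $h_1(w)$ a total of $k+1$ times gives $(t^rK_a)^{k+1}M=0$. So the kernel of $t^rK_a$ is a non-zero submodule of $M$, and it equals $M$.
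\end{proof}

Henceforth we work in $\LL^0$ modulo $\KK_0$. Then
$$[H_i(u),H_j(w)]=\delta_{ij}H_i([u,w])\qquad(1\le i,j\le N).$$
The algebra $\LL^0$ is spanned by the $H_i(A_0)$ and, if $c\neq0$, the central subspace $\pi(A_0)K_\epsilon$.

\section{Reduction to a non-graded module}\label{sec4}

Any non-zero $D$-eigenvector generates $M$ under $\LL^0$. Hence $M$ has an irreducible quotient $\oM$ as an $\LL^0$-module, and
\begin{equation}\label{eqinj}
\text{each }M^\gamma\text{ maps injectively into }\oM .
\end{equation}
In particular, a homogeneous element of $U(\LL^0)$ that kills $\oM$ also kills $M$.

Let $\rho_i(u)$ be the operator $H_i(u)$ on $\oM$, and let $S_i$ be the algebra generated by $\rho_i(A_0)$. Central elements act on $\oM$ by scalars. So $\rho_i(1)$ is a scalar, and the commuting algebras $S_1,\dots,S_N$ generate the image of $U(\LL^0)$. If $c\ne0$, then $\rho_{N+1}$ differs from $\rho_1\circ\theta$ by a trace, and $S_{N+1}=S_1$.

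\begin{prop}\label{propsplit}
For each $i\in J$ there are a trace $\tau_i$ on $A_0$ and $k_i',k_i''\in\NN$ with $k_i'+k_i''=k_i$ such that
\begin{enumerate}
\item $\rho_i-\tau_i:A_0\to S_i$ is polynomial of degree $k_i'$;
\item $\rho_{i+1}-\tau_i:A_0\to S_{i+1}$ is copolynomial of degree $k_i''$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\rho,\rho',S,S',k$ for $\rho_i,\rho_{i+1},S_i,S_{i+1},k_i$. Call a vector valued polynomial on a finite dimensional space \emph{primitive} if its coordinates have no common non-constant factor. We use the following form of Gauss's lemma.
\begin{enumerate}
\item[(G)] If $p$ is primitive and $s$ is a scalar formal power series such that $sp$ is a polynomial, then $s$ is a polynomial.
\end{enumerate}
Indeed, $s$ is a rational function whose reduced denominator divides every coordinate of $p$.

\emph{Step 1.} Let $U\subseteq A_0$ be a finite dimensional subspace containing $1$, and let $g$ be the variable in $U$. Consider the formal power series at $g=1$
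$$G(g)=\exp\rho(\log g),\qquad G'(g)=\exp(-\rho'(\log g)),\qquad F=G\otimes G'.$$
By Lemma \ref{lemtensor}, $S\otimes S'$ embeds in $\End\oM$, and there $F(1-zu)$ is the series of Lemma \ref{lemgarland}. So $F$ is a polynomial. It is homogeneous of degree $k$ in $g$, because $\rho(1)-\rho'(1)=k$.

Choose a linear form $\eta$ on $S'$ with $\eta(1)=1$. Then $(1\otimes\eta)F=\eta(G')G$ is a homogeneous polynomial with value $1$ at $g=1$. Divide it by the greatest common divisor of its coordinates. We obtain a primitive homogeneous polynomial
$$p_U=s_UG$$
of degree $k_U\le k$, where $s_U$ is a scalar series, normalized by $s_U(1)=1$.

\emph{Step 2.} If $U\subseteq U_1$, then (G) shows that the restriction of $p_{U_1}$ to $U$ is $p_U$ times a homogeneous scalar polynomial with value $1$ at $g=1$. So $k_U\le k_{U_1}$, and in case of equality $p_{U_1}$ restricts to $p_U$. Choose $U_0$ for which $k'=k_{U_0}$ is maximal. The $p_U$ and $s_U$ with $U\supseteq U_0$ are then compatible. They define a homogeneous polynomial map $p:A_0\to S$ of degree $k'$ and a scalar series $s$ on $A_0$, with $p=sG$.

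Put $p'=s^{-1}G'$, so that $p\otimes p'=F$. By (G), applied to each coordinate of $p'$, this is a homogeneous polynomial map $A_0\to S'$ of degree $k''=k-k'$.

\emph{Step 3.} The Campbell--Hausdorff formula gives $G(g_1g_2)=G(g_1)G(g_2)$ and $G'(g_1g_2)=G'(g_2)G'(g_1)$. So for $g_1,g_2$ in a finite dimensional $U\supseteq U_0$,
$$p(g_1g_2)=\omega(g_1,g_2)\,p(g_1)p(g_2),\qquad\omega(g_1,g_2)=\frac{s(g_1g_2)}{s(g_1)s(g_2)} .$$
The polynomial $p(g_1)p(g_2)$ on $U\times U$ is primitive. To see this, note that a common factor of its coordinates is bihomogeneous. At $g_2=1$ it becomes a common factor of the coordinates of $p(g_1)$, so it has degree $0$ in $g_1$. Likewise it has degree $0$ in $g_2$.

By (G), $\omega$ is a polynomial. Its bidegree is $(0,0)$, so $\omega=1$. Thus $p$ is multiplicative, and $p'$ reverses products.

Let $-\tau$ be the differential of $s$ at $1$. The differentials of $p$ and $p'$ at $1$ are $\rho-\tau$ and $\tau-\rho'$, which proves (1) and (2). Finally $\tau$ is a trace, since both $\rho$ and $\rho-\tau$ are Lie homomorphisms.
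\end{proof}

\begin{lem}\label{lemboth}
Suppose $\Lambda_0$ is not rational. Let $\rho:A_0\to S$ be a Lie homomorphism into a non-zero algebra, and let $\tau,\tau'$ be traces. If $\rho-\tau$ is polynomial of degree $k'$ and $\rho-\tau'$ is copolynomial of degree $k''$, then $k'=k''=0$ and $\rho=\tau=\tau'$.
\end{lem}
\begin{proof}
Let $p$ and $p'$ be the associated polynomial maps, and put $\delta(g)=p(g)p'(g)$. Its Taylor series at $1$ is $\exp((\tau'-\tau)(\log g))$, so $\delta$ is scalar valued. Therefore
$$\delta(g_1g_2)=p(g_1)\delta(g_2)p'(g_1)=\delta(g_1)\delta(g_2).$$
Also $\delta(1)=1$, so $\delta$ does not vanish on units, and $\delta$ is homogeneous of degree $k'+k''$. Applying $\delta$ to $t^at^b=f(a,b)t^bt^a$ gives $f(a,b)^{k'+k''}=1$ for all $a,b\in\Lambda_0$. Hence $k'+k''=0$.
\end{proof}

\begin{cor}\label{corrational}
If $c\ne0$, then $\Lambda_0$ is rational.
\end{cor}
\begin{proof}
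Suppose not. For $2\le i\le N$, Lemma \ref{lemboth} applied to $\rho_i$ gives $k_i'=k_{i-1}''=0$. Composing $\rho_{N+1}-\tau_N$ with $\theta^{-1}$ shows that $\rho_1$ minus a trace is copolynomial of degree $k_N''$. So $k_1'=k_N''=0$ as well. Then $\ell=\sum k_i=0$, a contradiction.
\end{proof}

\section{Integrable modules of level zero}\label{sec5}

In this section $c=0$, so $A_0=A$. Let $\mathcal C$ and $\mathcal R$ be the spaces of columns and rows of length $N$ over $A$. A matrix $Y\in LT$ acts on them by $v\mapsto Yv$ and $v\mapsto-vY$.

A character $\chi\in\Hom(\Lambda,\CC^\times)$ defines the automorphism $t^a\mapsto\chi(a)t^a$ of $A$. We have
\begin{equation}\label{eqtwist}
t^at^b-t^b\chi(t^a)=\big(1-\chi(a)f(b,a)\big)t^at^b .
\end{equation}
So the span $B_\chi$ of the elements $uw-w\chi(u)$ has as a basis the $t^b$ with $\chi\ne f(\cdot,b)$. The \emph{twisted adjoint module} is
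$$\mathcal A_\chi=\{Y'\in M_N(A)\mid\tr Y'\in B_\chi\},\qquad Y\cdot Y'=YY'-Y'\chi(Y).$$
On all these modules $\KK$ acts by zero and $D$ acts through the grading. Note that $\mathcal A_1=LT$.

\begin{thm}\label{thmzero}
The irreducible integrable $\tL$-modules of level zero are the grade shifts of the trivial module $\CC$, of $\mathcal C$, of $\mathcal R$ and of the $\mathcal A_\chi$. The only isomorphisms among them are
$$\mathcal C[\gamma]\cong\mathcal C[\gamma+b],\qquad\mathcal R[\gamma]\cong\mathcal R[\gamma+b],\qquad\mathcal A_\chi[\gamma]\cong\mathcal A_{\chi f(b,\cdot)}[\gamma+b]\qquad(b\in\Lambda).$$
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lemexamples}
The modules $\mathcal C$, $\mathcal R$ and $\mathcal A_\chi$ are irreducible and integrable. The top of each is a copy of $A$, on which $\diag(u_1,\dots,u_N)\in LT$ sends $w$ to $u_1w$, to $-wu_N$ and to $u_1w-w\chi(u_N)$ respectively.
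\end{lem}
\begin{proof}
Only the irreducibility of $\mathcal A_\chi$ needs an argument. A non-zero submodule has the form $\fsl_N(\CC)\otimes A'\oplus I\otimes A''$ with graded subspaces $A'\subseteq A$ and $A''\subseteq B_\chi$. If $t^b\in A''$, then \eqref{eqtwist} shows that $E_{12}t^a\cdot It^b\ne0$ for some $a$. So $A'\ne0$ in any case. For $u\in[A,A]$ we have $H_1(u)\cdot E_{1N}w=E_{1N}uw$. Thus $A'$ is a graded left ideal, and $A'=A$. Lastly $E_{12}u\cdot E_{21}w$ has trace $uw-w\chi(u)$, so $A''=B_\chi$.
\end{proof}

Apply Lemma \ref{lemboth} to $\rho_2,\dots,\rho_{N-1}$. It shows that the traces $\tau_i$ are all equal, to $\tau$ say, and that $\rho_i=\tau$ for $1<i<N$. Moreover $\rho_1-\tau$ is polynomial of degree $k'=k_1'$, and $\rho_N-\tau$ is copolynomial of degree $k''=k_{N-1}''$. For $N=2$ this is Proposition \ref{propsplit} itself.

\begin{lem}\label{lemdegree}
$k'\le1$ and $k''\le1$.
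\end{lem}
\begin{proof}
Choose $a,b$ such that $f(a,b)$ has infinite order, and let $B=A_{\ZZ a+\ZZ b}$. Then $B=\CC\oplus[B,B]$. So $\sym_{k'}$ induces a graded surjection $U([B,B])\to\TS^{k'}(B)$. As $\tau$ vanishes on $[B,B]$, the kernel of this surjection kills $\oM$ when it acts through $H_1$. By \eqref{eqinj} it kills $M$. Thus $M$ is a graded $\TS^{k'}(B)$-module.

Let $T$ be the degree zero part of $B^{\otimes k'}$ for the total grading. It is a quantum torus, and each $M^\gamma$ is a finite dimensional module over its symmetric invariants. By Lemma \ref{lemlift}, $T$ has a non-zero finite dimensional module. If $k'\ge2$, then $T$ contains the units
$$u=t^a\otimes(t^a)^{-1}\otimes1\otimes\dots\otimes1,\qquad w=t^b\otimes(t^b)^{-1}\otimes1\otimes\dots\otimes1,$$
and $uw=f(a,b)^2wu$. Taking determinants shows that $f(a,b)$ is a root of unity, a contradiction. The same argument with $B^{\rm op}$ and $H_N$ applies to $k''$.
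\end{proof}

\begin{proof}[Proof of Theorem \ref{thmzero}]
Put $\varphi=\rho_1-\tau$ and $\varphi'=\tau-\rho_N$. An element $\diag(u_1,\dots,u_N)$ of $LT$ equals $\sum H_i(u_i)$, and $\tau(\sum u_i)=0$. So it acts on $\oM$ by $\varphi(u_1)-\varphi'(u_N)$.

If $k'=0$, then $\varphi=0$. If $k'=1$, then $\varphi$ is an algebra homomorphism that agrees with $\rho_1$ on $[A,A]$. Since $[A,A]$ generates $A$, each $\varphi(t^a)$ is the image of an element of $U(\LL^0)$ of degree $a$. By \eqref{eqinj}, these elements make $M$ a graded left $A$-module. In the same way, if $k''=1$, then $M$ is a graded right $A$-module, and the two structures commute. Again by \eqref{eqinj}, $\diag(u_1,\dots,u_N)$ acts on $M$ by $v\mapsto u_1v-vu_N$, where a term is omitted if the corresponding degree is $0$.

If $(k',k'')=(0,0)$, then $M$ is the top of a shift of $\CC$. If $(k',k'')$ is $(1,0)$ or $(0,1)$, then $M$ is free of rank one over $A$ on a homogeneous generator, so it is the top of a shift of $\mathcal C$ or $\mathcal R$. If $(k',k'')=(1,1)$, the operators $v\mapsto(t^a)^{-1}vt^a$ define an action of $\Lambda$ on each finite dimensional space $M^\gamma$. A common eigenvector $v\neq0$ satisfies $vt^a=\chi(a)t^av$ for some character $\chi$. Then $M=Av$, and this is the top of $\mathcal A_\chi[\gamma]$. Proposition \ref{proptop} now identifies $V$.

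The four types are distinguished by whether $H_1([A,A])$ and $H_N([A,A])$ kill the top. These two spaces generate the left and right actions of $A$, so an isomorphism of tops is the same as a graded isomorphism of one-sided modules or of bimodules. The homogeneous generators of $Av$ are the non-zero multiples of the $t^bv$. In the bimodule case $(t^bv)t^a=\chi(a)f(b,a)\,t^a(t^bv)$. This gives the list of isomorphisms.
\end{proof}

\section{Affine Lie algebras of infinite rank}\label{sec6}

In view of Corollary \ref{corrational}, we now assume that $d\ne0$ and that $\Lambda_0$ is rational. Put $R_0=R(\Lambda_0)$ and $m^2=[\Lambda_0:R_0]$. Let $Z_0$ be the center of $A_0$, and let $\XX$ be the set of its characters.

For $r\in R_0$ we have $\theta(t^r)=\zeta_rt^r$, where $\zeta_r=f(r,\epsilon)$. Some $\zeta_r$ has infinite order, since otherwise $\Lambda$ would be rational. Hence $y\mapsto y\circ\theta$ generates a free action of $\ZZ$ on $\XX$. Also, if $a+j\epsilon\in R$ with $a\in\Lambda_0$, then $\zeta_r^j=1$ for all $r\in R_0$, so $j=0$. Thus $R=\{r\in R_0\mid\zeta_r=1\}$.

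\subsection{}
We recall some facts from \cite[\S\S7.12, 14.9, 14.10]{K}. The Lie algebra $\mathfrak a_\infty$ is the central extension by $\CC K$ of the algebra of $\ZZ\times\ZZ$ matrices with finitely many non-zero diagonals. Its cocycle is
$$\psi(Y,Y')=\tr(\Pi_-Y\Pi_+Y'\Pi_--\Pi_-Y'\Pi_+Y\Pi_-),$$
where $\Pi_-$ and $\Pi_+$ project onto the indices $\le0$ and $>0$. The $E_{j,j+1}$ and $E_{j+1,j}$ generate a copy of $\fsl_\infty$, with simple coroots $\alpha_j^\vee=E_{jj}-E_{j+1,j+1}+\delta_{j0}K$.

For a finitely supported $\xi:\ZZ\to\NN$, the irreducible integrable highest weight $\fsl_\infty$-module $L(\xi)$ with labels $\xi(j)$ lies in a tensor product of semi-infinite wedge spaces. It is an $\mathfrak a_\infty$-module on which $K$ acts by $\sum\xi(j)$. A given vector is killed by almost all off-diagonal matrix units in any band, and a matrix with zero diagonal acts on it as the resulting finite sum.

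For $y\in\XX$, the algebra $LT$ acts on
$$\CC^N\otimes(A\otimes_{A_0}P_y)=\bigoplus_{i=1}^N\bigoplus_{j\in\ZZ}v_i\otimes t^{-j}P_y ,$$
where $v_1,\dots,v_N$ is the standard basis of $\CC^N$. Call $v_i\otimes t^{-j}P_y$ the block numbered $l=i+jN$. Fix a basis of $P_y$, and index the resulting basis of block $l$ by $(l-1)m+1,\dots,lm$. Each $Y\in LT$ then becomes a matrix $Y_y$ with finitely many non-zero diagonals. Define a linear form $\beta$ on $LT$ by
$$\beta(Xt^r)=m\tr(X)\,y(t^r)\frac{\zeta_r}{1-\zeta_r}\qquad(r\in R_0\setminus R),$$
and $\beta=0$ in all other degrees.

\begin{lem}\label{lemhom}
The formulas $Y\mapsto Y_y+\beta(Y)K$ and $t^rK_a\mapsto m\,d(a)y(t^r)K$ define a Lie homomorphism $\Phi_y:\oL\to\mathfrak a_\infty$.
\end{lem}
\begin{proof}
Let $Y=Xt^a$, $Y'=X't^b$ and $r=a+b$. We must show that $\psi(Y_y,Y'_y)K$ is the sum of $\beta(YY'-Y'Y)K$ and the image of $\tr(XX')\langle t^a,t^b\rangle$. All three terms vanish if $d(r)\ne0$. So, by skew-symmetry, assume $j=d(a)=-d(b)\ge0$. Then $\psi(Y_y,Y_y')$ is the trace of $YY'$ on $\bigoplus_{l=1}^j\CC^N\otimes t^lP_y$. If $r\notin R_0$, all three terms again vanish. If $r\in R_0$, then
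$$\psi(Y_y,Y_y')=m\tr(XX')\,y(t^at^b)\,(\zeta_r+\dots+\zeta_r^j).$$
For $r\in R$, this times $K$ is the image of $\tr(XX')\langle t^a,t^b\rangle$, and the term in $\beta$ is zero. For $r\notin R$ we have $\langle t^a,t^b\rangle=0$ and $t^bt^a=\zeta_r^jt^at^b$, so it equals $\beta(YY'-Y'Y)$.
\end{proof}

\subsection{}
Let $\mathcal N$ be the set of non-zero finitely supported functions
$$\kappa:\XX\times\{1,\dots,Nm\}\to\NN ,$$
and let $|\kappa|$ be the sum of the values of $\kappa$. Extend $\kappa$ to $\XX\times\ZZ$ by
\begin{equation}\label{eqextend}
\kappa(y,j+Nm)=\kappa(y\circ\theta^{-1},j).
\end{equation}
Since $\theta$ acts freely, each $\kappa(y,\cdot)$ has finite support. Let $O$ be the union of the finitely many $\theta$-orbits on which $\kappa$ is non-zero, with representatives $y_1,\dots,y_p$. Put
$$L(\kappa)=L(\kappa(y_1,\cdot))\otimes\dots\otimes L(\kappa(y_p,\cdot)).$$
This is a highest weight module for $\mathfrak a_\infty^{\oplus p}$, and $\oL$ acts on it through $(\Phi_{y_1},\dots,\Phi_{y_p})$. The element $K_a$ acts by $m|\kappa|d(a)$.

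Grade $L(\kappa)$ so that the highest weight vector has degree $0$, and $E_{j+1,j}$ has degree $-1$ if $Nm$ divides $j$ and degree $0$ otherwise. Elements of $\oL$ of degree $a$ then act with degree $d(a)$. Each component $L(\kappa)_j$ is finite dimensional. Indeed, a wedge space has a basis indexed by partitions, and only finitely many partitions have a bounded number of boxes with content in a given class modulo $Nm$.

The $A_0$-module $t^{-j}P_{y_k}$ has central character $y_k\circ\theta^{-j}$. So the blocks of all $p$ factors are indexed, without repetition, by the pairs $(y,i)$ with $y\in O$ and $1\le i\le N$. The block $(y,i)$ is a copy of $P_y$. By \eqref{eqextend}, the simple roots inside it have the labels $\kappa(y,(i-1)m+j)$, $1\le j<m$, and the root joining it to the next block has the label $\kappa(y,im)$.

\begin{prop}\label{propmodel}
The $\oL$-module $L(\kappa)$ is irreducible, and each $E_{ij}t^a$ with $i\ne j$ acts on it locally nilpotently. Its top $W(\kappa)$ is a finite dimensional irreducible $\LL^0$-module, killed by $\KK_0$, with the following properties for $1\le i\le N$.
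\begin{enumerate}
\item[(a)] $W(\kappa)=W_1\otimes\dots\otimes W_N$, and $H_i([A_0,A_0])$ acts only on $W_i$. This factor is the tensor product, over $y\in\XX$, of the irreducible $\fsl(P_y)$-modules with labels $\kappa(y,(i-1)m+j)$, $1\le j<m$.
\item[(b)] For $w\in Z_0$, the element $h_i(w)$ acts by the scalar
$$\sum_{y\in\XX}y(w)\sum_{|j|<m}(m-|j|)\,\kappa(y,im+j).$$
\end{enumerate}
These properties determine the $\LL^0$-module $W(\kappa)$, and this module determines $\kappa$.
\end{prop}
\begin{proof}
Let $E_y$ be the part of $x_i^+(1)$ that maps the block following $(y,i)$ to the block $(y,i)$. Let $F_y$ be the part of $x_i^-(1)$ that goes the other way. Then
$$x_i^+(u)=\sum_{y\in O}u|_{P_y}E_y,\qquad x_i^-(u)=\sum_{y\in O}F_y\,u|_{P_y}.$$
On a given vector $v$ only finitely many $y$ contribute, and this finite set can be chosen independently of $u$. By the Chinese remainder theorem, every matrix unit between consecutive blocks therefore acts on $v$ as some $x_i^\pm(u)$ does. These units generate $\fsl_\infty^{\oplus p}$, so $L(\kappa)$ is irreducible.

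The matrix units occurring in $E_{ij}t^a$ commute with one another, and each is locally nilpotent. Almost all of them kill $v$, and these also kill every vector obtained from $v$ by applying the others. So $E_{ij}t^a$ is locally nilpotent.

The algebra $\LL^+$ acts by strictly block upper triangular matrices and contains the $x_i^+(A_0)$. By the first paragraph, $W(\kappa)$ is the space killed by all strictly block upper triangular matrix units. It is thus the irreducible module generated by the highest weight vector under the algebras $\fsl(P_y)$ of the blocks. For $u\in[A_0,A_0]$, the form $\beta$ vanishes on $H_i(u)$, and $H_i(u)$ acts by the traceless operator $u|_{P_y}$ on each block $(y,i)$. This gives (a) and the irreducibility of $W(\kappa)$.

Next, $h_i(w)$ acts as $\sum_yy(w)[E_y,F_y]$. The bracket $[E_y,F_y]$ commutes with the block diagonal matrices. It equals $\sum_{|j|<m}(m-|j|)\alpha^\vee_{j_0+j}$, where $j_0$ is the last index of the block $(y,i)$. This gives (b).

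For $r\in R_0$ we have
$$\sum_{i=1}^Nh_i(t^r)=(1-\zeta_r)H_1(t^r)+\pi(t^r)K_\epsilon ,$$
and $\sum_{i=1}^NH_i(t^r)=0$ if $r\in R$. So the $H_i([A_0,A_0])$ and the $h_i(Z_0)$ span $\LL^0$ modulo $\KK_0$, and (a) and (b) determine the module. Conversely, (a) recovers the labels $\kappa(y,j)$ with $m\nmid j$. Then (b) recovers the others, by the linear independence of characters.
\end{proof}

We return to the module $V$ of level $c=\ell d$ and the quotient $\oM$ of its top.

\begin{thm}\label{thmnongraded}
There is $\kappa\in\mathcal N$ with $\oM\cong W(\kappa)$ and $\ell=m|\kappa|$.
\end{thm}
\begin{proof}
Fix $i$ and put $k=k_i'$. By Proposition \ref{propsplit}, $S_i$ is a quotient of $\TS^k(A_0)$. The algebra $A_0^{\otimes k}$ is a finite module over its central Noetherian subalgebra $\TS^k(Z_0)$, and hence so is $\TS^k(A_0)$. The image of $\TS^k(Z_0)$ commutes with every $S_j$, so it consists of scalars. Therefore each $S_i$ is finite dimensional, and $\oM=W_1\otimes\dots\otimes W_N$ with $W_i$ an irreducible $S_i$-module. Put $W_{N+1}=W_1$.

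By Lemma \ref{lemlift}, $W_i$ is a $\TS^k(A_0)$-composition factor of an irreducible finite dimensional $A_0^{\otimes k}$-module, that is, of a tensor product of $k$ modules $P_y$. So under $\rho_i-\tau_i$ it is a tensor product of irreducible $\fgl(P_y)$-modules with integral highest weights
$$\lambda^y=(\lambda_1^y\ge\dots\ge\lambda_m^y\ge0),$$
almost all zero. In the same way, using the duals of the $P_y$, the space $W_{i+1}$ under $\rho_{i+1}-\tau_i$ is such a tensor product with highest weights
$$\mu^y=(0\ge\mu_1^y\ge\dots\ge\mu_m^y).$$
The concatenation $(\lambda^y,\mu^y)$ is a dominant integral weight of $\fgl_{2m}$. Define $\kappa(y,(i-1)m+j)$, for $1\le j\le m$, to be its first $m$ labels. Do this for $1\le i\le N$, and extend $\kappa$ by \eqref{eqextend}. Traces vanish on $[A_0,A_0]$, so property (a) holds for $\oM$.

The last $m-1$ labels of $(\lambda^y,\mu^y)$ are the $\fsl(P_y)$-labels of $W_{i+1}$. For $i<N$ they are therefore $\kappa(y,im+j)$, $1\le j<m$. The same holds for $i=N$, by \eqref{eqextend} and because $\rho_{N+1}=\rho_1\circ\theta$ on $[A_0,A_0]$. Hence, for $w\in Z_0$, the element $h_i(w)$ acts by
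$$\sum_yy(w)\sum_{j=1}^m(\lambda_j^y-\mu_j^y)=\sum_yy(w)\sum_{|j|<m}(m-|j|)\,\kappa(y,im+j).$$
This is (b). Taking $w=1$ and summing over $i$ gives $\ell=m|\kappa|$. So $\kappa\ne0$, and Proposition \ref{propmodel} applies.
\end{proof}

\section{Passage to graded modules}\label{sec7}

Let $\CC[\Lambda_0]$ be the group algebra, with basis $s^b$. For $\kappa\in\mathcal N$ put
$$\widehat L(\kappa)=L(\kappa)\otimes\CC[\Lambda_0].$$
An element $Y\in\oL$ of degree $a$ acts as $Y\otimes s^{a-d(a)\epsilon}$, and $D$ acts on $L(\kappa)_j\otimes s^b$ with weight $b+j\epsilon$. This is an integrable $\tL$-module of level $m|\kappa|d$, with top $W(\kappa)\otimes\CC[\Lambda_0]$. The minimality argument in the next proof is taken from \cite{ES}. We use reflections where that paper uses central operators.

\begin{prop}\label{proploop}
$\widehat L(\kappa)$ is a direct sum of finitely many irreducible modules, which are grade shifts of one another.
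\end{prop}
\begin{proof}
Put $\ell=m|\kappa|$ and let $V'$ be a non-zero submodule. The map $\ev:\widehat L(\kappa)\to L(\kappa)$, $s^b\mapsto1$, commutes with $\oL$ and is injective on $D$-eigenspaces. So $\ev(V')=L(\kappa)$. It follows that $\sum_bs^bV'=\widehat L(\kappa)$. It also follows that $V'$ meets $W(\kappa)\otimes\CC[\Lambda_0]$, since $W(\kappa)$ is the highest $(\hh+\CC d)$-weight space of $L(\kappa)$.

For $a\in\Lambda_0$, the reflection in $(\alpha,b)$ followed by the reflection in $(\alpha,b+a)$ sends $(\mu,\gamma)$ to $(\mu,\gamma+ka)$, where $k=\mu(\alpha^\vee)+\ell d(b)$. Taking $b=0$ and $b=\epsilon$, we see from (W1) that the weights of $V'$ are invariant under $\ell\Lambda_0$. So $V'$ meets the finite dimensional space
$$Q=\bigoplus W(\kappa)\otimes s^b ,$$
where $b$ runs over fixed representatives of $\Lambda_0/\ell\Lambda_0$.

Choose $V'$ with $\dim(V'\cap Q)$ minimal, and let $V''$ be generated by $V'\cap Q$. Every non-zero submodule of $V''$ contains $V'\cap Q$, so $V''$ is irreducible. The modules $s^bV''\cong V''[b]$ span $\widehat L(\kappa)$, which is therefore the direct sum of some of them. Each of them meets $Q$, so the sum is finite.
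\end{proof}

Let $V(\kappa)$ be one of these summands. The torus $\Hom(R_0,\CC^\times)$ acts on $\XX$ by $(\chi y)(t^r)=\chi(r)y(t^r)$, and hence on $\mathcal N$ by $(\chi\kappa)(\chi y,j)=\kappa(y,j)$.

\begin{thm}\label{thmmain}
Let $c=\ell d$ be non-zero, with $\ell>0$ and $d:\Lambda\to\ZZ$ onto.
\begin{enumerate}
\item $\tL$ has an irreducible integrable module of level $c$ if and only if $\Lambda_0=\ker c$ is rational and $m$ divides $\ell$, where $m^2=[\Lambda_0:R(\Lambda_0)]$.
\item In that case the irreducible integrable modules of level $c$ are exactly the grade shifts of the $V(\kappa)$ with $\kappa\in\mathcal N$ and $|\kappa|=\ell/m$.
\item $V(\kappa')$ is isomorphic to a grade shift of $V(\kappa)$ if and only if $\kappa$ and $\kappa'$ lie in the same orbit of $\Hom(R_0,\CC^\times)$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions in (1) are necessary by Corollary \ref{corrational} and Theorem \ref{thmnongraded}. They are sufficient by Proposition \ref{proploop}.

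(2) Let $V$ be irreducible and integrable of level $c$, with $\oM\cong W(\kappa)$, and let $\gamma$ be a $D$-weight of $M$. Send $v\in M^{\gamma+b}$ to $\bar v\otimes s^b$, where $\bar v$ is the image of $v$ in $\oM$. By \eqref{eqinj}, this embeds the $(\LL^0\oplus D)$-module $M$ in the top of $\widehat L(\kappa)[\gamma]$. That top is the direct sum of the tops of the irreducible summands. So $M$ is isomorphic to one of them, and Proposition \ref{proptop} shows that $V$ is a grade shift of $V(\kappa)$.

(3) For a character $\chi$ of $\Lambda_0$, let $W(\kappa)^\chi$ be obtained by multiplying the action of each element of degree $b$ by $\chi(b)$. By (a) and (b) of Proposition \ref{propmodel}, $W(\kappa)^\chi\cong W(\chi\kappa)$. Every character of $R_0$ extends to $\Lambda_0$. The substitution $s^b\mapsto\chi(b)s^b$ identifies the tops of $\widehat L(\kappa)$ and $\widehat L(\chi\kappa)$. So $V(\kappa)$ and $V(\chi\kappa)$ agree up to a grade shift.

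Conversely, suppose that $V(\kappa)$ and $V(\kappa')$ agree up to a grade shift, and consider
$$\Hom_{\LL^0}\big(W(\kappa)\otimes\CC[\Lambda_0],\,W(\kappa')\big).$$
This space is non-zero, because $V(\kappa)^+$ is a direct summand of the source and $\ev$ maps $V(\kappa')^+$ onto $W(\kappa')$. It is finite dimensional, because the source is a finite sum of cyclic $\LL^0$-modules. So the operators $s^b$ have a common eigenvector $\eta$ in it, with character $\chi$ say. Then $v\mapsto\eta(v\otimes1)$ is an isomorphism $W(\kappa)^\chi\to W(\kappa')$. Hence $\kappa'=\chi\kappa$.
\end{proof}

\begin{cor}
Suppose $n\ge3$ and the $q_{ij}$ with $i<j$ are multiplicatively independent. Then every irreducible integrable module of the EALA $\tL$ is a grade shift of $\CC$, $\mathcal C$, $\mathcal R$ or some $\mathcal A_\chi$.
\end{cor}
\begin{proof}
Here $f(a,b)$ has infinite order whenever $a$ and $b$ are linearly independent. So no subgroup of rank $n-1$ is rational. Apply Theorems \ref{thmmain} and \ref{thmzero}.
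\end{proof}

\noindent{\bf Remark.}
For $n=2$ every $d\neq0$ is admissible and $m=1$, and we recover the highest weight modules of \cite{E2,CT,CLTW}. For a centerless Lie torus that is finitely generated over its centroid, the classification is that of \cite{ES} and \cite{P}, which we have not reproved. For every other centerless Lie torus it is given by Theorems \ref{thmzero} and \ref{thmmain}. When $R\neq0$ there are also EALAs over $LT$ that contain centroidal derivations of non-zero degree, and their modules are not considered here.

\end{document}
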